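\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assum}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\title{Minimizing the epidemic peak under a budget constraint when the infectious period is not exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the peak of an SIR epidemic under an $L^1$ budget $Q$ on the reduction of contacts, for a general distribution of the infectious period. For the exponential distribution, the null-singular-null (NSN) feedback is known to be optimal. We prove that it is optimal for every budget whenever the recovery rate is nonincreasing in the age of infection, and that among monotone recovery rates this condition is also necessary. For distributions with a regular exponential tail, we give the optimal peak up to $O(Q^{-3})$ and prove a dichotomy: the loss of the NSN feedback is exponentially small in $Q$ if the renewal density never falls below its limit, and is of exact order $Q^{-3}$ otherwise.
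\end{abstract}

\section{Introduction}

In the model of Kermack and McKendrick \cite{KM}, an infected individual recovers at a rate that depends on the time since infection. Exact results on the control of the peak mostly concern the case of a constant rate $\gamma$, which gives the usual SIR equations. In that case Morris et al.\ \cite{Morris} minimized the peak over interventions of a given duration. Miclo, Spiro and Weibull \cite{MSW} minimized the total effort under a cap on prevalence (see also \cite{AFG,FG}). Molina and Rapaport \cite{MR} minimized the peak under a budget $Q$. They showed that one should wait, hold the prevalence constant, and then release, which they call the NSN strategy. The optimal peak is then $I_h/(\gamma Q+1)$, where $I_h$ is the uncontrolled peak, as long as this exceeds the initial prevalence. They extended the optimality of NSN to a class of planar systems in \cite{MR2}, and the duality between the budget problem and the cap problem is studied in \cite{GR}. Optimal control with age of infection has been considered for other criteria, for instance in \cite{DIMM}. To our knowledge, the problem of \cite{MR} has not been solved for any other distribution of the infectious period.

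We obtain three results. First, NSN is optimal for every nonincreasing recovery rate, and it is the only optimal control when the budget is binding (Proposition~\ref{propmain}). This covers all mixtures of exponentials with finite mean, and the gamma and Weibull distributions of shape at most one. Second, the result does not extend to any other monotone recovery rate (Corollary~\ref{coroiff}), so the exponential distribution lies exactly on the boundary. Third, without any monotonicity but under a tail condition, the optimal peak is
\[
\frac{I_h}{\gamma Q+\kappa}+O(Q^{-3}),\qquad \kappa=\frac{1+\mathrm{cv}^2}{2},
\]
where $1/\gamma$ is the mean of the infectious period and $\mathrm{cv}$ its coefficient of variation. A necessary and sufficient condition tells whether NSN loses an amount of order $Q^{-3}$ (Proposition~\ref{proplarge}).

The proofs in \cite{MR,MR2} use Green's Theorem in the plane, whereas our state is infinite dimensional. We use instead a controlled version of the conservation law for the ``epidemic momentum'' of Earn and Parsons \cite{EP}, and a comparison principle. The latter takes cumulative prevalence as a clock, as in Sellke's construction \cite{Sellke}. In this clock the infected population is a processor sharing queue. The role of decreasing failure rates in monotonicity results is familiar for such queues \cite{NW} and in renewal theory \cite{Brown}. We prove the comparison that we need directly.

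Section~\ref{secdef} states the problem and Section~\ref{secNSN} constructs the NSN feedback. Its optimality is proved in Section~\ref{secopt}. Section~\ref{secother} deals with the other distributions, and Section~\ref{secdisc} gives an illustration and the questions that remain open.

\section{Definitions and problem statement}\label{secdef}

Let $f$ be the density of the infectious period, and put
\[
K(a)=\int_a^\infty f,\qquad H(a)=\int_0^aK,\qquad G(a)=\int_a^\infty K .
\]
The recovery rate at age $a$ is $\lambda(a)=f(a)/K(a)$. A control is a measurable map $u:\mathbb R_+\to[0,1]$. With $*$ denoting convolution on $\mathbb R_+$, the model is
\begin{equation}\label{model}
\dot S=-j,\qquad j=\beta(1-u)SI,\qquad I=I^0+K*j,\qquad I^0(t)=\int K(a+t)\,\nu(da).
\end{equation}
Here $\beta>0$, $j$ is the incidence, and $K(a)\nu(da)$ is the age distribution of the initially infected, of total mass $I_0=I^0(0)$. For $K(a)=e^{-\gamma a}$ this is the model of \cite{MR}. The following assumption is in force throughout.

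\begin{assum}\label{A1}
$K$ is positive and $1/\gamma:=\int_0^\infty K$ is finite. Moreover $S_0=S(0)$ and $I_0$ are positive, $S_0+I_0\le1$, and $Y_0:=\gamma\int_0^\infty I^0$ is finite.
\end{assum}

By Picard iteration, each control has a unique solution. It satisfies $0<I\le1$, and $I(t)\to0$ because $j$ is integrable. For $Q>0$ the problem is to find
\[
v(Q):=\inf\Big\{\max_{t\ge0}I(t)\ :\ \|u\|_1\le Q\Big\}.
\]

Let $J=S_0-S$ be the cumulative incidence and $R=I_0+J-I$ the cumulative recoveries. Put $\rho(t)=\int_0^tI$, $\rho^0(t)=\int_0^tI^0$ and $z(t)=\int_0^tuI$. Then
\begin{equation}\label{int}
\rho=\rho^0+K*J,\qquad R=I_0-I^0+f*J,\qquad S=S_0e^{-\beta(\rho-z)} .
\end{equation}
Almost everywhere $\dot I=j-D$, where $D=D^0+f*j$ and $D^0(t)=\int f(a+t)\nu(da)$. We also define
\[
S_h=\frac\gamma\beta,\qquad V(S)=S-S_h-S_h\log\frac S{S_h},\qquad Y=Y^0+\gamma\,G*j,\qquad I_h=Y_0+V(S_0),
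\]
with $Y^0(t)=\gamma\int G(a+t)\nu(da)$. The function $V$ is nonnegative, decreasing on $(0,S_h]$ and increasing afterwards. The momentum $Y$ is $\gamma$ times the infectious time left to those currently infected. It is positive and tends to zero. In the exponential case $Y=I$, and $I_h$ is the constant of \cite{MR}.

\begin{lem}\label{lemcons}
For every control,
\begin{equation}\label{cons}
\gamma\rho=Y_0+J-Y,\qquad Y+V(S)+\gamma z=I_h .
\end{equation}
If $u$ is integrable, then $S_\infty:=\lim_{t\to\infty}S(t)\le S_h$.
\end{lem}

\begin{proof}
One has $\dot Y=j-\gamma I$ and $\frac d{dt}V(S)=-j+\gamma(1-u)I$, which gives \eqref{cons}. Let $u$ be integrable. Then $S(t)>S_\infty$ for all $t$, and
\[
S(t)-S_\infty\ge\beta S_\infty\int_t^\infty j(s)\int_0^\infty K(a)(1-u(s+a))\,da\,ds\ge\beta S_\infty\Big(\frac1\gamma-\int_t^\infty u\Big)(S(t)-S_\infty).
\]
Divide by $S(t)-S_\infty$ and let $t\to\infty$.
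\end{proof}

In the exponential case the last assertion is in \cite{BL}. The next assumption is used only where it is mentioned.

\begin{assum}\label{A2}
$S_0>S_h$.
\end{assum}

Under Assumption~\ref{A2}, let $u$ be an integrable control with peak $P$, and let $T_h\le\infty$ be the first time at which $S=S_h$. Then \eqref{cons} and $j\le\beta P$ give
\begin{equation}\label{lb}
\gamma P\|u\|_1\ge\gamma z(T_h)=I_h-Y(T_h),\qquad T_h\ge\frac{S_0-S_h}{\beta P}.
\end{equation}

\section{The NSN feedback}\label{secNSN}

\begin{defi}
Let $M\ge I_0$. A control is \emph{NSN at level $M$} if $I\le M$ at all times and $u=0$ a.e.\ on $\{I<M\}$.
\end{defi}

Since $\dot I=0$ a.e.\ on $\{I=M\}$, such a control is given a.e.\ by the feedback
\[
u=\begin{cases}1-\dfrac{D}{\beta SM}&\text{if }I=M,\\[2mm]0&\text{if }I<M.\end{cases}
\]
In the exponential case $D=\gamma I$, and this is the feedback of \cite{MR}. In general we do not claim that the singular set $\{I=M\}$ is an interval.

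\begin{lem}\label{lemexist}
For each $M\ge I_0$ there is an NSN control $u^M$ at level $M$. It is unique up to null sets, also on every bounded time interval. For fixed $t$, the corresponding $S^M(t)$ and $z^M(t)$ are continuous in $M$.
\end{lem}

\begin{proof}
By \eqref{cons}, every solution satisfies $\rho<\bar\rho:=(Y_0+S_0)/\gamma$. Let $\Psi(x)=S_0(1-e^{-\beta x})$ on $[0,\bar\rho]$, and extend it affinely to an increasing bi-Lipschitz bijection of $\mathbb R_+$. Along a solution, $x=\rho-z$ satisfies $J=\Psi(x)$. The inequality $I\le M$ reads $x\le B:=\Psi^{-1}(M-I_0+R)$, with the same cases of equality. By Skorokhod's reflection lemma, the control is therefore NSN if and only if
\begin{equation}\label{sko}
z(t)=\max_{s\le t}\big(\rho(s)-B(s)\big)_+ .
\end{equation}

Now let $x$ be any continuous nondecreasing function with $x(0)=0$. Put $J=\Psi(x)$, define $\rho$ and $R$ by \eqref{int} and $z$ by \eqref{sko}, and set $\mathcal Tx=\rho-z$. The functions $\rho$ and $B$ are nondecreasing and $B\ge0$. Hence $0\le dz\le d\rho$, and $\mathcal Tx$ is of the same type as $x$. For the norm $\sup_{t\le T}e^{-\sigma t}|x(t)|$, the Lipschitz constant of $\mathcal T$ is at most a constant times $\int_0^\infty e^{-\sigma a}(K+f)(a)\,da$. So $\mathcal T$ is a contraction for large $\sigma$. It depends on $M$ in a Lipschitz way, and so does its unique fixed point. At the fixed point, $u=dz/d\rho$ takes values in $[0,1]$, and \eqref{model} holds as long as $x\le\bar\rho$. On such an interval $x\le\rho<\bar\rho$, so \eqref{model} holds for all times.
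\end{proof}

\begin{prop}\label{propL}
The cost $\cL(M):=\|u^M\|_1$ is finite and continuous on $[I_0,\infty)$. If the level $M$ is reached, and $T$ is the last time at which $I^M=M$, then
\begin{equation}\label{L}
\gamma M\cL(M)=I_h-V(S^M_\infty)=I_h-Y^M(T)-V(S^M(T)).
\end{equation}
\end{prop}

\begin{proof}
One has $M\cL(M)=z^M(\infty)$, so \eqref{L} follows from \eqref{cons}. Its first equality holds for every $M$. The function $z^M(\infty)=\sup_tz^M(t)$ is lower semicontinuous in $M$. The function $S^M_\infty=\inf_tS^M(t)$ is upper semicontinuous, with values in $(0,S_h]$, where $V$ decreases. So $\gamma z^M(\infty)=I_h-V(S^M_\infty)$ is also upper semicontinuous.
\end{proof}

Since $\cL(1)=0$, the lowest peak that an NSN control achieves within the budget is
\[
M^\star(Q):=\min\{M\ge I_0:\ \cL(M)\le Q\}.
\]
One has $\cL(M^\star(Q))=Q$ if $Q\le\cL(I_0)$, and $M^\star(Q)=I_0$ otherwise.

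\begin{coro}\label{corobounds}
Under Assumption~\ref{A2}, if $\mu_-\le G/K\le\mu_+$ for some constants $\mu_\pm\ge0$, then
\[
\max\Big(I_0,\frac{I_h}{\gamma(Q+\mu_+)}\Big)\le v(Q)\le M^\star(Q)\le\max\Big(I_0,\frac{I_h}{\gamma(Q+\mu_-)}\Big).
\]
\end{coro}

\begin{proof}
Insert $\gamma\mu_-I\le Y\le\gamma\mu_+I$ in \eqref{lb} and in \eqref{L}.
\end{proof}

In the exponential case $\mu_\pm=1/\gamma$, the bounds coincide, and one recovers the main result of \cite{MR}. For the other distributions a finer argument is needed.

\section{Optimal strategy}\label{secopt}

\begin{assum}\label{A3}
The recovery rate $\lambda$ is nonincreasing on $(0,\infty)$.
\end{assum}

Since $\rho$ is strictly increasing, we can use $r=\rho(t)$ as a clock. We write $J[r]$, $R[r]$, $I[r]$, $z[r]$ for the values at the time when $\rho=r$. The key fact is that, in this clock, earlier infections produce more recoveries.

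\begin{lem}\label{lemcomp}
Under Assumption~\ref{A3}, consider two solutions with the same initial data, and let $\bar r<\min(\rho_1(\infty),\rho_2(\infty))$. If $J_1[r]\le J_2[r]$ for all $r\le\bar r$, then $R_1[\bar r]\le R_2[\bar r]$.
\end{lem}

\begin{proof}
We may assume $\bar r>0$. We first treat infections that occur in $n$ cohorts of mass $\eps$.

\medskip\noindent\emph{Step 1: schedules.} A \emph{schedule} is a sequence $0=r_0\le r_1\le\dots\le r_n\le r_{n+1}=\bar r$ such that $\gamma r_l<Y_0+(l-1)\eps$ for $1\le l\le n+1$. Its dates $0=t_0\le t_1\le\dots\le t_{n+1}$ are defined recursively by
\begin{equation}\label{dates}
\rho^0(t_l)+\eps\sum_{1\le i<l}H(t_l-t_i)=r_l .
\end{equation}
They exist and are unique, because the left side increases strictly from $r_{l-1}$ to $(Y_0+(l-1)\eps)/\gamma$ as $t_l$ runs over $[t_{l-1},\infty)$. The \emph{output} of the schedule is
\[
\mathcal R=I_0-I^0(t_{n+1})+\eps\sum_{i=1}^n\big(1-K(t_{n+1}-t_i)\big).
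\]

\noindent\emph{Step 2: advancing one cohort does not decrease the output.} Replace one $r_k$, with $1\le k\le n$, by $r_k'\in[r_{k-1},r_k)$. Primes refer to the new schedule. Put $\theta_l=t_l'-t_l$, so that $\theta_l=0$ for $l<k$ and $\theta_k<0$. We prove by induction on $l\in\{k,\dots,n+1\}$ that
\begin{equation}\label{ind}
\theta_k\le\theta_{k+1}\le\dots\le\theta_l .
\end{equation}

Assume \eqref{ind} for some $l$. Consider the initial individuals, weighted by $\nu$, and the cohorts $i\le\min(l,n)$, weighted by $\eps$. Call this weight $\pi$. Let $a$ be the age of an individual at date $t_l$ in the old schedule, and $a'$ its age at date $t_l'$ in the new one. By \eqref{dates},
\begin{equation}\label{work}
\int\big(H(a')-H(a)\big)\,d\pi=r_l'-r_l\le0 .
\end{equation}
For the cohorts $i\ge k$ one has $a'-a=\theta_l-\theta_i\ge0$. For everyone else $a'-a=\theta_l$, so \eqref{work} forces $\theta_l\le0$. With $a_*=t_l'-t_k'$, we thus have
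\[
a\le a'\le a_*\quad\text{for the cohorts }i\ge k,\qquad a_*\le a'\le a\quad\text{for everyone else}.
\]
In both cases $\int_a^{a'}gK\le g(a_*)\big(H(a')-H(a)\big)$ for every nondecreasing function $g$. Therefore
\begin{equation}\label{cross}
\int\Big(\int_a^{a'}gK\Big)d\pi\le g(a_*)\,(r_l'-r_l).
\end{equation}

If $l\le n$, put $\tau=t_{l+1}-t_l$ and $g(s)=K(s+\tau)/K(s)$. This function is positive, and it is nondecreasing by Assumption~\ref{A3}. Then \eqref{cross} gives $\int(H(a'+\tau)-H(a+\tau))\,d\pi\le0$. In other words, the left side of the equation \eqref{dates} that defines $t_{l+1}'$ is at most $r_{l+1}$ at the date $t_l'+\tau$. Hence $t_{l+1}'\ge t_l'+\tau$, that is $\theta_{l+1}\ge\theta_l$. This completes the induction.

For $l=n+1$ one has $r_l'=r_l$, and $a_*>0$ since $r_k'<\bar r$. Taking $g=-\lambda$ in \eqref{cross} gives
\[
\mathcal R'-\mathcal R=\int\Big(\int_a^{a'}\lambda K\Big)d\pi\ge0 .
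\]
Changing $r_1,\dots,r_n$ one after the other, we conclude that $\mathcal R'\ge\mathcal R$ whenever two schedules satisfy $r_l'\le r_l$ for all $l$.

\medskip\noindent\emph{Step 3: approximation.} For either solution, $\cJ(r):=J[r]$ is nondecreasing and $\beta$-Lipschitz. Take $n=\lceil1/\eps\rceil$ and
\[
r_l=\inf\{r\le\bar r:\ \cJ(r)>(l-1)\eps\},
\]
with $r_l=\bar r$ if the set is empty. This is a schedule, because $\gamma r_l<Y_0+\cJ(r_l)\le Y_0+(l-1)\eps$ by \eqref{cons}. The schedule of the second solution is termwise at most that of the first. By Step 2, it remains to show that $\mathcal R\to R[\bar r]$ as $\eps\to0$.

Put $\cJ^\eps=\eps\lceil\cJ/\eps\rceil$ and $\rho^\eps(t)=\rho^0(t)+\eps\sum_{i=1}^nH((t-t_i)_+)$. For $r\le\bar r$ one has $\cJ^\eps(r)=\eps\,\#\{i\le n:r_i<r\}$. Hence, on $[0,t_{n+1}]$,
\[
\rho^\eps=\rho^0+K*(\cJ^\eps\circ\rho^\eps),\qquad \mathcal R=\big(I_0-I^0+f*(\cJ^\eps\circ\rho^\eps)\big)(t_{n+1}).
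\]
Comparing with \eqref{int}, Gronwall's lemma gives $|\rho^\eps(t)-\rho(t)|\le\eps te^{\beta t}$ on this interval. Since $\rho$ is strictly increasing and $\rho^\eps(t_{n+1})=\bar r$, it follows that $t_{n+1}\to\rho^{-1}(\bar r)$. Then $\mathcal R\to R[\bar r]$ by \eqref{int}.
\end{proof}

We can now prove the first main result.

\begin{prop}\label{propmain}
Let Assumption~\ref{A3} hold. Every integrable control $u$ with peak $P$ satisfies $\|u\|_1\ge\cL(P)$, with equality only if $u=u^P$ a.e. Consequently, for every $Q>0$,
\[
v(Q)=M^\star(Q),
\]
and the NSN feedback at this level is optimal. If $Q\le\cL(I_0)$, it is the only optimal control.
\end{prop}

\begin{proof}
Fix $M>P$. We claim that $z[r]\ge z^M[r]$ for all $r<\min(\rho(\infty),\rho^M(\infty))$. If not, let $\bar r$ be the infimum of the values where this fails. Then $z\ge z^M$ on $[0,\bar r]$, with equality at $\bar r$. Since $J[r]=S_0(1-e^{-\beta(r-z[r])})$, we have $J\le J^M$ on $[0,\bar r]$, again with equality at $\bar r$. As $z$ is nondecreasing, $z^M$ cannot be constant on a right neighborhood of $\bar r$. So $I^M[\bar r]=M$. Lemma~\ref{lemcomp} now gives
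\[
P\ge I[\bar r]=I_0+J[\bar r]-R[\bar r]\ge I_0+J^M[\bar r]-R^M[\bar r]=M,
\]
a contradiction. This proves the claim.

If $\rho(\infty)\ge\rho^M(\infty)$, the claim yields $z(\infty)\ge z^M(\infty)$. Otherwise, Lemma~\ref{lemcons} gives $S^M_\infty<S_\infty\le S_h$. Then $V(S^M_\infty)>V(S_\infty)$, and \eqref{cons} yields the same inequality. Letting $M\downarrow P$ and using Proposition~\ref{propL}, we obtain
\[
P\|u\|_1\ge\int_0^\infty uI\ge P\cL(P).
\]
Equality forces $u=0$ a.e.\ on $\{I<P\}$, hence $u=u^P$ by Lemma~\ref{lemexist}. The remaining assertions follow from the definition of $M^\star(Q)$.
\end{proof}

\section{Other distributions and large budgets}\label{secother}

In this section the infectious period has a finite variance. We put
\[
\kappa=\gamma^2\int_0^\infty G=\frac{1+\mathrm{cv}^2}{2},\qquad w=\sum_{n\ge1}f^{*n}.
\]
The renewal density $w$ satisfies $K+w*K=1$. In particular $\int_t^{t+L}w\le1/K(L)$ for all $t,L\ge0$. The relevant condition turns out to be
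\begin{equation}\tag{W}\label{W}
w\ge\gamma\quad\text{a.e.\ on }\mathbb R_+ .
\end{equation}
Expanding the Laplace transform $1+\hat w(\sigma)=1/(\sigma\hat K(\sigma))$ at $0$ and using monotone convergence, one finds that
\begin{equation}\label{kappa}
\text{\eqref{W} implies}\quad\int_0^\infty(w-\gamma)=\kappa-1 .
\end{equation}
Only the exponential distribution has $w\equiv\gamma$. So \eqref{W} fails for every other distribution with $\mathrm{cv}\le1$.

\subsection{Failure of the NSN strategy}

When \eqref{W} fails, one saves budget by letting the prevalence dip shortly before $S$ reaches $S_h$.

\begin{lem}\label{lemdip}
If \eqref{W} fails, there are $L,c,M_0>0$, depending only on $f$ and $\beta$, with the following property. Let $I_0\le M\le M_0$. Suppose that there are $T\ge L$ and a function $j^\circ$ on $\mathbb R_+$, equal to $j^M$ on $[0,T]$, such that
\begin{equation}\label{hyp}
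|S^M(T)-S_h|\le M^3,\qquad I^0+K*j^\circ=M\ \text{ and }\ |j^\circ-\gamma M|\le M^3\ \text{ on }[T-L,\infty).
\end{equation}
Then some control with peak at most $M$ satisfies $\|u\|_1\le\cL(M)-cM$.
\end{lem}

\begin{proof}
Choose $L$ and a nonnegative $\phi\in C^1_c((0,L))$ with $\alpha:=\int(\gamma-w)\phi>0$. Put
\[
p(t)=\phi(T-t),\qquad\Xi=p+w*p,\qquad\xi=\dot\Xi=\dot p+w*\dot p .
\]
These functions vanish on $[0,T-L]$, they are bounded uniformly in $T$, and $K*\xi=p$. Let $\theta>0$ be small and $M\le\theta$. The constants below do not depend on $\theta$, $M$ or $T$.

Set $\tilde j=j^\circ-\theta M^2\xi$, which is nonnegative. This incidence would produce the prevalence $\tilde I=I^0+K*j^\circ-\theta M^2p\le M$ and, on $[0,T]$, the susceptible population $\tilde S=S^M+\theta M^2\Xi$. Let $u$ be the control for which $j=\min(\tilde j,\beta SI)$. This is a Lipschitz Volterra equation, so it has a unique solution. Since $j\le\tilde j$, one has $I\le\tilde I\le M$.

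On $[T-L,T]$, \eqref{hyp} gives $S^M(t)=S_h+\gamma M(T-t)+O(M^3)$, and so
\[
\beta\tilde S\tilde I-\tilde j=\beta\gamma M^2(T-t)+O(\theta M^2).
\]
Hence $j=\tilde j$ up to the time $T_-=T-C_1\theta$, for some constant $C_1$. On $[0,T-L]$ one has $u=u^M$. On $[T-L,T_-]$ one has $1-u^M=1+O(M)$ and
\[
1-u=(1-u^M)\,\frac{1-\theta M^2\xi/j^\circ}{(1+\theta M^2\Xi/S^M)(1-\theta Mp)},
\]
so that $u-u^M=\theta M(\xi/\gamma-p)+O(\theta M^2)$. Moreover
\[
\int_{T-L}^T\Big(\frac\xi\gamma-p\Big)=\frac{\Xi(T)}\gamma-\int\phi=-\frac\alpha\gamma .
\]
It follows that $\int_0^{T_-}u\le\cL(M)-\theta M\alpha/\gamma+O(\theta^2M)$.

After $T_-$ one has $S\le S_h+O(\theta M)$ and $\tilde j=\gamma M+O(\theta M^2)$. Wherever $u>0$ one has $j=\tilde j<\beta SM$. At such times, therefore,
\[
u=O(\theta M),\qquad |S-S_h|=O(\theta M),\qquad -\dot S\ge\gamma M/2 .
\]
These times form a set of measure $O(\theta)$, so $\int_{T_-}^\infty u=O(\theta^2M)$. It suffices to fix $\theta$ small enough.
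\end{proof}

\begin{prop}\label{propfail}
Suppose that \eqref{W} fails, and let $S_h<S_0<1$. For $\nu(da)=\gamma I_0\,da$ with $I_0$ small enough, there is a budget $Q$ such that $v(Q)<M^\star(Q)$.
\end{prop}

\begin{proof}
The constant incidence $j^\circ=\gamma I_0$ keeps $I=I_0$. It is produced by the control $1-S_h/S$ until the time $T=(S_0-S_h)/(\gamma I_0)$. So \eqref{hyp} holds with $M=I_0$, and Lemma~\ref{lemdip} gives a control with peak $I_0$ and $\|u\|_1<\cL(I_0)$. For $\|u\|_1<Q<\cL(I_0)$ one has $v(Q)=I_0<M^\star(Q)$.
\end{proof}

\begin{coro}\label{coroiff}
Let $\lambda$ be monotone and $\beta>\gamma$. The NSN strategy is optimal for all initial data and all budgets if and only if $\lambda$ is nonincreasing.
\end{coro}

\begin{proof}
One direction is Proposition~\ref{propmain}, which needs no variance assumption. If $\lambda$ is nondecreasing and not constant, then $G\le K/\gamma$. So the variance is finite and $\kappa\le1$. Hence \eqref{W} fails, and Proposition~\ref{propfail} applies.
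\end{proof}

\subsection{A dichotomy for all initial ages}

\begin{assum}\label{A4}
There are $C_0,c_0>0$ such that $f(a+t)\le C_0e^{-c_0t}K(a)$ for all $a\ge0$ and $t\ge1$.
\end{assum}

This holds for all gamma and phase-type distributions, and for Weibull distributions of shape at least one. From now on Assumptions~\ref{A2} and~\ref{A4} hold. Positive constants $c,C$ may change from line to line. They depend on $f,\beta,S_0$, but not on $\nu$. Integrating Assumption~\ref{A4} gives a constant $\mu$ such that
\begin{equation}\label{tail}
G\le\mu K,\qquad Y\le\gamma\mu I,\qquad I^0(t)+Y^0(t)+D^0(t)\le CI_0e^{-ct}\quad(t\ge1).
\end{equation}
We also use Stone's decomposition with exponential rate \cite[Theorem VII.2.10]{Asmussen}. For an absolutely continuous distribution of mean $1/\gamma$ with a finite exponential moment, the renewal measure is the sum of a measure with bounded density $\gamma+O(e^{-ct})$ and a finite measure with tail $O(e^{-ct})$. Thus, for some $c>0$,
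\begin{equation}\label{stone}
\int_0^\infty e^{ct}|w(t)-\gamma|\,dt<\infty .
\end{equation}

We first show that, at low levels, the NSN strategy has one long singular arc.

\begin{lem}\label{lemarc}
For each $\delta>0$ there is $M_0>0$, independent of $\nu$, such that if $I_0\le M\le M_0$, then $I^M(t)=M$ whenever $S_h+\delta\le S^M(t)\le S_0-\delta$.
\end{lem}

\begin{proof}
We drop the superscript $M$, and recall that $j\le\beta M$.

\medskip\noindent\emph{Step 1: a lower bound.} There is $c_1>0$ such that, for small $M$, $I(t)\ge c_1M$ whenever $S_h\le S(t)\le S_0-\delta/2$. To see this, use \eqref{tail} to fix $L_0\ge1$, independent of $M$ and $\nu$, with $I^0(L_0)+\beta MG(L_0)\le M/2$. For small $M$ one has $S(L_0)\ge S_0-\delta/4$, so $t>L_0$. If $I<M$ on $[L_0,t]$, then \eqref{cons} gives
\[
Y(t)\ge V(S_0-\delta/4)-V(S_0-\delta/2)>0,
\]
which contradicts $Y\le\gamma\mu M$ for small $M$. So there is a last time $s\in[L_0,t]$ with $I(s)=M$. The choice of $L_0$ gives $\int_{s-L_0}^sj\ge M/2$, hence $Y(s)\ge\gamma G(L_0)M/2$. On $[s,t]$ one has $\dot Y=(\beta S-\gamma)I\ge0$. Therefore $\gamma\mu I(t)\ge Y(t)\ge\gamma G(L_0)M/2$.

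\medskip\noindent\emph{Step 2: a limit system.} For $x\in L^\infty(\mathbb R)$ define the continuous functions
\[
i(t)=\int_0^\infty K(a)x(t-a)\,da,\qquad d(t)=\int_0^\infty f(a)x(t-a)\,da .
\]
Then $di/dt=x-d$, so $x=d$ a.e.\ on $\{i=1\}$. For bounded sequences, weak-$*$ convergence of $x$ implies locally uniform convergence of $i$ and $d$. Given $b>\gamma$, let $\mathcal X$ be the set of all $x$ such that
\[
0\le x\le\beta,\qquad c_1\le i\le1,\qquad x=b\,i\ \text{ a.e.\ on }\{i<1\}.
\]
This set is weak-$*$ compact and invariant under translations. We show that any element of $\mathcal X$ equals $\gamma$ a.e.

Let $m=\inf_{x\in\mathcal X}\operatorname{ess\,inf}x$. Every $x\in\mathcal X$ satisfies $d\ge m$ and $b\,i\ge m':=b\max(c_1,m/\gamma)>m$. So at almost every point where $x<m'$, one has $i=1$ and $d=x$. By translation and compactness, some $x\in\mathcal X$ has $d(0)=m$. Consider this $x$, and let $A$ be the support of the measure $f(a)\,da$.

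If $d(t)=m$, then $x(t-a)=m$ for $f(a)\,da$-almost every $a$. By the previous paragraph and continuity, $i=1$ and $d=m$ on $t-A$. Iterating from $t=0$, we get $i=1$ and $d=m$ at $-s$ for every finite sum $s$ of elements of $A$. Since $A$ has positive measure, $A+A$ contains an interval (Steinhaus), so these sums cover a half-line. On the corresponding negative half-line $x=d=m$, and so $1=i=m/\gamma$. Thus $m=\gamma$. Every element of $\mathcal X$ now satisfies $x\ge\gamma$ and $i\le1$, which forces $x=\gamma$.

\medskip\noindent\emph{Step 3: conclusion.} Suppose that the lemma fails along levels $M_n\to0$ and times $t_n$. Then $t_n\ge\delta/(\beta M_n)\to\infty$. Extend $j_n$ by zero to negative times. Along a subsequence, $\beta S_n(t_n+\cdot)$ converges locally uniformly to a constant $b>\gamma$, and $j_n(t_n+\cdot)/M_n$ converges weak-$*$ to some $x$. By \eqref{tail}, $i_n:=I_n(t_n+\cdot)/M_n$ and $D_n(t_n+\cdot)/M_n$ converge locally uniformly to $i$ and $d$. Step 1 shows that $x\in\mathcal X$, so $i\equiv1$ and $d\equiv\gamma$.

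For large $n$, the derivative of $i_n$ is therefore at least $(b-\gamma)/2$ a.e.\ on $[-1,0]\cap\{i_n<1\}$. Since $i_n(0)<1$, this forces $i_n<1$ on $[-1,0]$ and $i_n(-1)\le1-(b-\gamma)/2$. This contradicts $i_n\to1$.
\end{proof}

\begin{lem}\label{lemcost}
Put $\Lambda(M)=(I_h/M-\kappa)/\gamma$ and fix $L>0$. For all small enough $M$ and all initial ages with $I_0\le M$, one has
\[
|\cL(M)-\Lambda(M)|\le Ce^{-c/M},
\]
and there are $T$ and $j^\circ$ as in \eqref{hyp}.
\end{lem}

\begin{proof}
Let $\delta=(S_0-S_h)/3$. Let $t_1<t_3$ be the first times at which the NSN solution has $S=S_0-\delta$ and $S=S_h+\delta$. Both $t_1$ and $t_3-t_1$ are at least $\delta/(\beta M)$. By Lemma~\ref{lemarc}, $I=M$ and $j=D$ on $[t_1,t_3]$. The flow of recoveries of those who are infected at time $t_1$ is
\[
\zeta(t)=D^0(t_1+t)+\int_0^{t_1}f(t+a)\,j(t_1-a)\,da .
\]
It satisfies $0\le\zeta(t)\le CMe^{-ct}$ and $\int_0^\infty\zeta=M$. Define $j^\circ=j$ on $[0,t_1]$ and $j^\circ(t_1+\cdot)=\zeta+w*\zeta$. After $t_1$, this is the unique solution of $j^\circ=D^0+f*j^\circ$. So $j^\circ=j$ on $[0,t_3]$, and $I^0+K*j^\circ=M$ on $[t_1,\infty)$. By \eqref{stone}, $|j^\circ(t_1+t)-\gamma M|\le CMe^{-ct}$. With $t_2=(t_1+t_3)/2$, it follows that
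\[
|j^\circ-\gamma M|\le\gamma M\eta\quad\text{on }[t_2,\infty),\qquad\eta:=Ce^{-c/M}.
\]
Define $T>t_3$ by $S_0-\int_0^Tj^\circ=S_h(1+\eta)$. On $[t_3,T]$ one has $j^\circ\le\beta M(S_0-\int_0^tj^\circ)$, so $j^\circ$ is produced by a control. By the uniqueness in Lemma~\ref{lemexist}, $j=j^\circ$ on $[0,T]$. This gives \eqref{hyp} for small $M$.

Since $T-t_2\ge c/M$, one has $Y(T)=\kappa M+O(e^{-c/M})$. Also $V(S(T))=O(\eta^2)$. By \eqref{cons},
\[
\gamma M\cL(M)\ge\gamma z(T)\ge I_h-\kappa M-Ce^{-c/M}.
\]
For the reverse inequality, let $T'\ge T$ be the last time at which $I=M$, and let $\ell=T'-t_2\ge c/M$. After $T$ one has $j\le\beta S(T)M=\gamma M(1+\eta)$. Hence $\Delta(a):=\gamma M(1+\eta)-j(T'-a)$ is nonnegative on $[0,\ell]$. The equality $I(T')=M$ gives
\[
\int_0^\ell K\Delta\le M\eta+I^0(T')+\beta MG(\ell)\le Ce^{-c/M}.
\]
Using $G\le\mu K$, we get $Y(T')\ge\gamma\int_0^\ell G\,(\gamma M-\Delta)\ge\kappa M-Ce^{-c/M}$. We conclude with \eqref{L}.
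\end{proof}

Our second main result decides, for each distribution satisfying Assumption~\ref{A4}, how much the NSN strategy loses.

\begin{prop}\label{proplarge}
Let Assumptions~\ref{A2} and~\ref{A4} hold, and put
\[
\bar I(Q):=\frac{I_h}{\gamma Q+\kappa}.
\]
There are $Q_0,c,C>0$, depending only on $f,\beta,S_0$, such that for all $Q\ge Q_0$ and all initial ages with $I_0\le\bar I(Q)/2$, one has $|M^\star(Q)-\bar I(Q)|\le Ce^{-cQ}$ and
\[
\begin{cases}
0\le M^\star(Q)-v(Q)\le Ce^{-cQ}&\text{if \eqref{W} holds},\\[1mm]
cQ^{-3}\le M^\star(Q)-v(Q)\le CQ^{-3}&\text{if \eqref{W} fails}.
\end{cases}
\]
\end{prop}

\begin{proof}
Write $\bar I=\bar I(Q)$, so that $\Lambda(\bar I)=Q$. Since $V(S_0)\le I_h\le V(S_0)+\gamma\mu$, one has $c/Q\le\bar I\le C/Q$. Hence $-\Lambda'\ge cQ^2$ on $(0,2\bar I]$ and $-\Lambda'\le CQ^2$ on $[\bar I/2,\infty)$. Lemma~\ref{lemcost} then gives $\cL>Q$ on $[I_0,\bar I-Ce^{-cQ}]$ and $\cL(\bar I+Ce^{-cQ})\le Q$. This is the estimate on $M^\star$.

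We next bound $v$ from below. Take a control with $\|u\|_1\le Q$ and peak $P\le\bar I$. We estimate $Y(T_h)$ in \eqref{lb}. It is zero if $T_h=\infty$, so assume $T_h<\infty$. By \eqref{lb} and \eqref{tail}, $Y^0(T_h)\le CPe^{-c/P}$. Since $S(T_h-a)\le S_h+\beta Pa$, one has $j(T_h-a)\le\gamma P+\beta^2P^2a$. Therefore
\[
Y(T_h)\le\kappa P+CP^2 .
\]
Now \eqref{lb} gives $\Lambda(P)-\Lambda(\bar I)\le CP\le C/Q$, hence $P\ge\bar I-CQ^{-3}$.

If \eqref{W} holds, this can be improved. The function $y=K*j$ satisfies $0\le y\le P$ and $J=y+w*y$. By \eqref{cons} and \eqref{kappa},
\[
Y=Y^0+y+(w-\gamma)*y\le Y^0+\kappa P .
\]
Then \eqref{lb} gives $\Lambda(P)-\Lambda(\bar I)\le Ce^{-c/P}$, hence $P\ge\bar I-Ce^{-cQ}$.

Finally, suppose that \eqref{W} fails. Put $M=\bar I-\eps Q^{-3}$ with $\eps>0$ fixed. For large $Q$ one has $M\ge\bar I/2\ge I_0$. By Lemmas~\ref{lemdip} and~\ref{lemcost}, some control with peak at most $M$ has cost at most
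\[
\Lambda(M)+Ce^{-c/M}-cM\le Q+\frac{C\eps-c}{Q}+Ce^{-cQ}.
\]
This is at most $Q$ if $\eps$ is small and $Q$ is large. So $v(Q)\le\bar I-\eps Q^{-3}$, which completes the proof.
\end{proof}

\section{Numerical illustration and discussion}\label{secdisc}

Take the values used in \cite{MR}, namely $\beta=0.21$, $\gamma=0.07$ and $Q=28$, with a negligible initial infection, so that $I_h\simeq0.3005$. For a gamma distribution of shape $k$ and mean $1/\gamma$, one has $\kappa=(1+1/k)/2$, and $G/K$ lies between $1/\gamma$ and $1/(k\gamma)$. Table~\ref{tab} evaluates the bounds of Corollary~\ref{corobounds}, which hold for every budget. It also gives the large-budget approximation $\bar I(Q)$, whose error we have not quantified at this particular budget.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$k$ & bounds on $v(28)$ & $\bar I(28)$ & NSN strategy\\ \hline\hline
$1/2$ & $[0.0759,\ 0.1015]$ & $0.0868$ & optimal for every $Q$\\
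$1$ & $0.1015$ & $0.1015$ & optimal for every $Q$\\
$2$ & $[0.1015,\ 0.1221]$ & $0.1109$ & loss of order $Q^{-3}$\\
$4$ & $[0.1015,\ 0.1360]$ & $0.1162$ & loss of order $Q^{-3}$
\end{tabular}
\caption{Gamma infectious periods with the same mean (rounded values).}\label{tab}
\end{table}

For a large budget, replacing the true distribution by an exponential one with the same mean misjudges the attainable peak by an amount of order $Q^{-2}$ when $\mathrm{cv}\ne1$. Using the NSN feedback in place of an optimal control costs at most $O(Q^{-3})$. The variance of the infectious period thus matters more than the departure from the NSN structure.

Identity \eqref{cons} explains the two regimes. Effort is most effective when the prevalence is at its peak, and any momentum left at the immunity threshold reduces the effort required. With a nonincreasing recovery rate, the NSN strategy is best on both counts. When \eqref{W} fails, postponing some infections leaves more momentum at the threshold, and this outweighs the cost of acting below the peak. Note that the positivity of $K$ cannot simply be dropped: with a bounded infectious period, a full lockdown of finite length ends the epidemic.

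Two questions remain open. For a non-monotone recovery rate with finite variance, we have shown that \eqref{W} is necessary for the NSN strategy to be optimal for all data. Under Assumption~\ref{A4} it is also sufficient up to an exponentially small error at large budgets, but we have not characterized exact optimality for every budget. When \eqref{W} fails, we have found the order of the gain over the NSN strategy, but not an exactly optimal control.

\end{document}
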